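\documentclass[twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal entanglement distillation from particle statistics alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that particle statistics distills entanglement at the optimal
rate. The scheme uses spin-independent 50/50 beam splitters,
non-absorbing path detectors and classical communication, with no spin
rotations and no additional particles. For every finite-dimensional
mixed state of bosons or fermions, its rate equals the distillable
entanglement under unrestricted local operations. The ebits are
delivered in collective degrees of freedom of the particles. In
particular, every entangled state considered by Huang, Cheng and Yi
(quant-ph/0510189) can be distilled with fidelity approaching one. The
proof determines what these devices can do: with $d+14$ reusable
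singlets, they approximate precisely those instruments, on any number
of $d$-level particles, whose Kraus operators are real combinations of
permutations.
\end{abstract}

\maketitle

When two identical particles meet at a beam splitter, the symmetry of
their spin state decides whether they leave together or apart. A
detector that sees only paths can therefore act on spins. This effect
has been used for entanglement transfer~\cite{omar}, entanglement
concentration~\cite{paunkovic} and state discrimination~\cite{bose},
and Huang, Cheng and Yi~\cite{huang} applied it to a family of mixed
states. Other schemes add spin rotations and polarizing beam
splitters~\cite{charge}, or let the two members of an entangled pair
overlap in space~\cite{nosrati}. The bare effect is the SWAP
test~\cite{garcia}. For qubits this test is universal for computation,
given a supply of ancillas that grows with the computation and its
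accuracy~\cite{freedman,rudolph}. It also performs Schur sampling of
permutation-invariant states~\cite{schur2,schurd} and optimal changes
of qubit purity~\cite{kazi}. These last protocols reset the permutation
degrees of freedom, which hold almost all the entanglement of many
copies of a shared state.

The benchmark for distillation is the distillable entanglement
$E_D(\rho)$~\cite{bennett1,bennett2}. It is the supremum of the rates
$R$ at which finite protocols of local operations and classical
communication (LOCC) turn $n$ copies of $\rho$ into $\lfloor nR\rfloor$
Bell pairs, with overall fidelity tending to one. It can be reached
without knowing the state, as was shown for pure states in
Ref.~\cite{matsumoto} and recently for mixed states in
Refs.~\cite{tirone,takagi}; see also Ref.~\cite{rizzo}. These results
allow arbitrary local operations. To our knowledge, it has not been
determined how much of $E_D$ remains when the parties have only their
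shared particles and the statistics of those particles.

In this paper we prove that all of it remains. For comparison, we
recall the result of Ref.~\cite{huang}. It concerns the states
\begin{equation}
\rho=a|u\rangle\langle u|+b|v\rangle\langle v|
+c|u\rangle\langle v|+c^*|v\rangle\langle u|, \label{family}
\end{equation}
where $|u\rangle=|{\uparrow}\rangle_A^{\otimes m}
|{\downarrow}\rangle_B^{\otimes m}$ and $|v\rangle$ has all spins
reversed. From two copies, spin flips and beam splitters produce a
many-particle state whose concurrence tends to $|c|^2/ab$ as
$m\to\infty$, with probability $2ab$. This is a gain only if
$|c|>2ab$, and the output is maximally entangled only if the input is
pure.

We allow any state $\rho$ on $V_A^{\otimes m_A}\otimes
V_B^{\otimes m_B}$, where Alice holds $m_A\ge1$ particles of each copy
and Bob holds $m_B\ge1$. We take $V_A$ to be the span of the supports
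of Alice's one-particle reduced states, and likewise $V_B$. None of our
operations leads out of these spaces. Their dimensions $d_A,d_B$ are at
least two if $\rho$ is entangled. When only one party is involved we
write $V=\mathbb C^d$.

Each particle occupies its own path, and paths may be relabelled. Let
$l_p^\dagger$ and $r_p^\dagger$ create a particle with spin state $p$
in two paths, and put $\eta=1$ for bosons and $\eta=-1$ for fermions. A
50/50 beam splitter gives
\begin{equation}
l_p^\dagger r_q^\dagger\to
\tfrac12(l_p^\dagger l_q^\dagger-r_p^\dagger r_q^\dagger)
-\tfrac12(l_p^\dagger r_q^\dagger-\eta\,l_q^\dagger r_p^\dagger).
\end{equation}
As in Refs.~\cite{paunkovic,huang}, the path detectors neither absorb
the particles nor see their spins. Antibunching then applies
$(1-\eta S)/2$ to the spins, where $S$ is the swap. A bunched pair is
sent to another beam splitter whose second port is empty, and this is
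repeated until the pair separates. Each attempt succeeds with
probability $1/2$, and the net effect is $(1+\eta S)/2$. For either
statistics we obtain the projective measurement $\{(1\pm S_{ij})/2\}$
on particles $i,j$ of one party. We call it a \emph{test}. It is our
only quantum operation.

To describe the scheme, write the Schur--Weyl decomposition
\begin{equation}
V^{\otimes N}=\bigoplus_\lambda Q_\lambda\otimes P_\lambda .
\label{sw}
\end{equation}
Here $\lambda$ runs over Young diagrams with $N$ boxes and at most $d$
rows. Collective rotations $g^{\otimes N}$ act on $Q_\lambda$, and
permutations act on $P_\lambda$. We fix a basis of $V$, use Young's
orthogonal basis in $P_\lambda$, and take the isomorphism (\ref{sw}) to
be real. Let $\mathcal A_N$ be the real span of the permutation
operators. It consists of all $\bigoplus_\lambda 1\otimes K_\lambda$
with real $K_\lambda$, or equivalently of all real operators that
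commute with collective rotations.

Given $n$ copies and a target rate $R>0$, put
$M=2^{\lfloor nR\rfloor}$. Alice and Bob proceed in four steps. (1)
They spend $\lceil\sqrt n\rceil$ copies to obtain a fixed number of
local singlets. (2) They measure the diagrams $\lambda$ and $\mu$ of
their particles in the remaining copies. (3) They run a real
distillation protocol inside $P_\lambda\otimes P_\mu$. (4) They place
its output in the first $M$ basis vectors of $P_\lambda$ and $P_\mu$.
The target is $M^{-1/2}\sum_{j=1}^M|j\rangle|j\rangle$ in these
registers, which also carry the output in Ref.~\cite{matsumoto}.
Fidelity means overlap with the target, averaged over all outcomes,
with an abort counted as zero.

We first show that tests can perform such steps. Call an operation
\emph{attainable} if, for every $\varepsilon>0$, a bounded sequence of
tests and relabellings reproduces it to within $\varepsilon$ in diamond
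norm on its stated input space. The sequence may be adaptive and
random. Limits and finite adaptive compositions of attainable
operations are attainable. So is a repeat-until-success loop whose
success probability per round is bounded below: we cut it off after
finitely many rounds, and then choose the accuracy of each round.

A \emph{singlet} is the totally antisymmetric state $|\Delta\rangle$ of
$d$ particles. Write $\Pi=|\Delta\rangle\langle\Delta|$, and let $L_k$
be the $SU(d)$-invariant subspace of $kd$ particles. It is the space
$P_{(k^d)}$ of the rectangle with $d$ rows of length $k$. To
\emph{check} $d$ particles, we test the pairs $(1,2),\dots,(d-1,d)$ in
turn, repeat this sweep $t$ times, and accept if every outcome is
antisymmetric. Acceptance applies $F^t$, where $F$ is the product of
the projectors in one sweep. We have $F\Pi=\Pi F=\Pi$. Also
$\|F-\Pi\|<1$, because a vector whose norm $F$ preserves is fixed by
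every factor. Thus a check accepts with probability at least
$\langle\Pi\rangle$, and $\|F^t-\Pi\|\le\|F-\Pi\|^t\to0$.

Singlets can be found by random checks, as in
Refs.~\cite{schur2,schurd}. The average of $\Pi$ over all $d$-subsets
of $N$ particles is central in $\mathcal A_N$, so it is a scalar on
each sector of Eq.~(\ref{sw}). By the branching rule this scalar is
positive when $\lambda$ has $d$ rows. Tests preserve $\lambda$. In such
a sector, a check on a random subset therefore succeeds with
probability bounded below, whatever happened before, and repetition
extracts a singlet.

We need two cases. Extracting a singlet from a state in $L_k$ leaves a
state in $L_{k-1}$, so we can continue. Next, take a cluster made of
one particle and one singlet, and suppose that arbitrary tests have
been made inside it. Its diagram is $(2,1^{d-1})$, so a singlet can
again be extracted. Each history of outcomes then defines a map from
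the original particle to the leftover particle. This map commutes with
$SU(d)$, and is a scalar by Schur's lemma. We have shown:

\smallskip\noindent
(A) \emph{Particles in $L_k$ can be reset to $k$ singlets. Any tests
within a cluster of one particle and one singlet can be undone,
restoring the singlet and the state of the particle, including its
entanglement with other systems.}
\smallskip

We shall use the following case of Marin's Theorem~A~\cite{marin}. Let
$\Lambda$ be a set of diagrams with $N$ boxes, each with
$\lambda_2\ge2$, such that no member is the transpose of itself or of
another member. Over $\mathbb R$ or $\mathbb C$, the Lie algebra
generated by the $S_{ij}$ on $\bigoplus_{\lambda\in\Lambda}P_\lambda$
then has derived algebra $\bigoplus_\lambda\mathfrak{sl}(P_\lambda)$.
The real Lie algebra generated by the $iS_{ij}$ is an anti-Hermitian
real form of the complex one, so its derived algebra is
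$\bigoplus_\lambda\mathfrak{su}(P_\lambda)$. The groups generated by
the corresponding exponentials thus satisfy
\begin{align}
\langle e^{\tau S_{ij}}:\tau\in\mathbb R\rangle
&\supseteq\prod_{\lambda\in\Lambda}SL(P_\lambda,\mathbb R),\label{sl}\\
\langle e^{i\theta S_{ij}}:\theta\in\mathbb R\rangle
&\supseteq\prod_{\lambda\in\Lambda}SU(P_\lambda).\label{su}
\end{align}

Equation~(\ref{sl}) lets us prepare auxiliary states. Let $e$ be one
particle of a spare singlet. Test $(i,e)$ and then $(j,e)$, with
outcomes $s,s'=\pm1$, and check the spare singlet. The reduced state of
$e$ is $1/d$, while ${\rm Tr}_eS_{ie}=1$ and
${\rm Tr}_eS_{je}S_{ie}=S_{ij}$. In the limit $t\to\infty$, acceptance
returns the singlet and applies
\begin{multline}
\tfrac14\langle\Delta|(1+s'S_{je})(1+sS_{ie})|\Delta\rangle\\
=\frac{d+s+s'+ss'S_{ij}}{4d}.
\end{multline}
The outcomes $(+,+)$ and $(+,-)$ give positive multiples of
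$e^{\tau_1S_{ij}}$ and $e^{\tau_2S_{ij}}$, where
\begin{equation}
e^{2\tau_1}=\frac{d+3}{d+1},\qquad e^{2\tau_2}=\frac{d-1}{d+1}.
\end{equation}
The ratio $\tau_1/\tau_2$ is irrational. Otherwise
$(d+3)^p(d-1)^q=(d+1)^{p+q}$ for positive integers $p,q$. Every prime
factor of $d+3$ or of $d+1$ would then divide two numbers differing by
two. Both $d+1$ and $d+3$ would be powers of two, which forces $d=1$.
Since $\tau_2<0<\tau_1$, their nonnegative integer combinations are
dense in $\mathbb R$.

For $k\ge2$ and $k\ne d$, Eq.~(\ref{sl}) applies to $L_k$, and
$SL(L_k,\mathbb R)$ is transitive on nonzero real vectors. Some finite
sequence of the above outcomes therefore takes
$|\Delta\rangle^{\otimes k}$, after normalization, as close as we wish
to any given real unit vector. This sequence has positive probability.
If another outcome occurs, we reset all these particles by (A) and
start again. For $k=d$ we append one singlet to the desired vector.
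Hence:

\smallskip\noindent
(B) \emph{For $k\ge2$, the preparation of any real unit vector of $L_k$
from $k$ singlets is attainable with two further singlets, which are
returned.}
\smallskip

The branching rule supplies two useful subspaces. For $k\ge2$ the
diagram $(k^d)$ contains $(2,1)$. So $L_k$ has real orthonormal vectors
$|0\rangle,|1\rangle$ on which the swaps of its first three particles
act as
\begin{equation}
S_{12}=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
S_{23}=\frac12\begin{pmatrix}-1&\sqrt3\\\sqrt3&1\end{pmatrix}.
\label{qubit}
\end{equation}
Also $(3^d)$ contains $(3,1)$, the representation in which a four-cycle
has eigenvalues $-1,i,-i$. So $L_3$ has a plane $C$, spanned by real
vectors, on which a four-cycle $\gamma$ acts with $\gamma^2=-1$. We
prepare three singlets in a real vector of $C$.

We now come to the central step, a unitary gate on unknown data. For
data particles $i,j$, let $\pi=S_{ij}\otimes\gamma$. It permutes six
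particles, which we call $f_1,\dots,f_6$. On $V^{\otimes N}\otimes C$
it satisfies $\pi^2=-1$ and $\pi^\dagger=-\pi$. Every real combination
of $1$ and $\pi$ is therefore a multiple of a unitary
$e^{\theta\pi}=\cos\theta+\pi\sin\theta$.

Take six singlets. Split the $r$th into a particle $e_r$ and a group
$G_r$ of $d-1$ particles, and put
$|\Omega\rangle=\bigotimes_r|\Delta\rangle_{e_rG_r}$. Two more singlets
carry a control qubit as in Eq.~(\ref{qubit}). Using (B), prepare
\begin{equation}
|\Theta\rangle=\alpha|0\rangle|\Omega\rangle
+\beta|1\rangle\,\pi_e|\Omega\rangle\in L_8 ,
\end{equation}
where $\alpha,\beta$ are real, $\alpha^2+\beta^2=1$, and $\pi_e$
permutes the $e_r$ as $\pi$ permutes the $f_r$. Then check each of the
six sets $f_rG_r$. From
${}_{fG}\langle\Delta|\,|\psi\rangle_f|\Delta\rangle_{eG}
=d^{-1}|\psi\rangle_e$, acceptance of all six checks gives
\begin{equation}
|\psi\rangle|\Theta\rangle\to
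d^{-6}\big(\alpha|0\rangle|\psi\rangle
+\beta|1\rangle\,\pi|\psi\rangle\big)|\Delta\rangle^{\otimes6},
\end{equation}
with $e_r$ taking the place of $f_r$. This has probability $d^{-12}$.
We then test $S_{23}$ on the control. The control decouples and is
reset, and the two outcomes apply
\begin{equation}
\tfrac12(\alpha+\sqrt3\,\beta\pi)\quad\text{or}\quad
\tfrac12(\sqrt3\,\alpha-\beta\pi).
\end{equation}
Choose $\alpha:\sqrt3\beta=\cos\theta:\sin\theta$. The first outcome
then applies $e^{\theta\pi}$, with conditional probability
$(\alpha^2+3\beta^2)/4\ge1/4$. The second applies a rotation by another
known angle, which we subtract from $\theta$ before trying again.

If some check rejects, we test $S_{12}$ on the control instead. This
test commutes with the checks, so the effect is as if we had started
with $|\Omega\rangle$ or with $\pi_e|\Omega\rangle$, and we know which.
Either state is a product of six singlets, each containing one group
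$G_r$. The checks have thus acted inside six disjoint, known clusters
of one particle and one singlet, and (A) undoes them. A failed attempt
does no harm to the data. Every round ends the procedure with
probability at least $d^{-12}/4$, and so:

\smallskip\noindent
(C) \emph{With ten reusable singlets, the gate
$\exp(\theta S_{ij}\otimes\gamma)$ on $V^{\otimes N}\otimes C$ is
attainable for every real $\theta$.}
\smallskip

This construction draws on gate teleportation~\cite{gottesman}, forced
measurement~\cite{bonderson} and repetition with a corrected
angle~\cite{vidal}. What makes it work with tests alone is that the
basis for measuring the control is chosen after the checks.

On the eigenspace $\gamma=i$ the gate is $e^{i\theta S_{ij}}$, and on
$\gamma=-i$ it is the complex conjugate. A product of gates acts as
some $U$ on the first and as $\bar U$ on the second. On sectors where
$U$ is real, it acts as $U\otimes1_C$.

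Let $K_0,K_1\in\mathcal A_N$ satisfy $K_0^\dagger K_0+K_1^\dagger
K_1=1$. Append $k=d+1$ singlets to the data. This use of ancillas to
meet Marin's conditions follows Ref.~\cite{hulse}. The operator
\begin{equation}
W=\big(K_0\otimes|0\rangle+K_1\otimes|1\rangle\big)
\langle\Delta|^{\otimes k},
\end{equation}
with $|0\rangle,|1\rangle\in L_k$, is a partial isometry in
$\mathcal A_{N+kd}$. It is supported on the diagrams
$\nu=\lambda+(k^d)$. On each $P_\nu$ it has a nonzero kernel, since
$\dim L_k\ge2$, so it extends to an element of $SO(P_\nu)$. Every such
$\nu$ has $d$ rows, $\nu_2\ge2$ and $\nu_1>d$, so Eq.~(\ref{su})
applies to this set of diagrams. By (C), the extension is attainable. A
test of $S_{12}$ on the appended particles now applies $K_0$ or $K_1$
to the data. All auxiliary particles decouple and are reset by (A).

More outcomes are handled by successive binary
measurements~\cite{andersson}. Given Kraus operators
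$K_1,K_2,\ldots\in\mathcal A_N$, finite in number, put
$B_j=(\sum_{i\ge j}K_i^\dagger K_i)^{1/2}$. At stage $j$ we stop with
$K_jB_j^{-1}$ or continue with $B_{j+1}B_j^{-1}+\Pi_{\ker B_j}$, where
inverses are taken on the support. These two operators lie in
$\mathcal A_N$ and form an instrument. Reaching stage $j$ applies
$B_j$, so stopping there applies $K_j$.

Conversely, the operator $K$ of any history of tests lies in
$\mathcal A_{N+kd}$, so $\langle\Delta|^{\otimes k}K
|\Delta\rangle^{\otimes k}\in\mathcal A_N$. Completely positive maps
with Kraus operators in $\mathcal A_N$ correspond to real positive
semidefinite matrices, and form a closed set. Counting the $10+3+(d+1)$
singlets used above, we arrive at our first main result.

\smallskip\noindent
(D) \emph{For every $N$, each finite-outcome instrument on $N$
particles with Kraus operators in $\mathcal A_N$ is attainable with
$d+14$ singlets, which are returned. No other instrument is attainable
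with any number of returned singlets.}
\smallskip

The number of singlets depends neither on $N$ nor on the accuracy. This
is why they can be drawn from the shared particles at no cost in rate.

The operations in (D) are real and have no access to a spin reference
frame. We therefore need a real LOCC protocol that does not depend on
the state. Universal distillation is known for complex
operations~\cite{tirone,takagi}. We prove the real version by the same
broad strategy as Ref.~\cite{tirone}, spending a vanishing fraction of
the copies on choosing a protocol.

Let $h$ be the binary entropy, and take
$(|00\rangle+|11\rangle)/\sqrt2$ as the Bell pair. A \emph{candidate}
is an LOCC map from $q$ copies to $\ell$ qubit pairs, together with a
number $0<\delta<1/6$, such that
\begin{equation}
\ell-2w>qR,\qquad w=h(3\delta)+3\delta\ell. \label{cand}
\end{equation}
It \emph{suits} a state $\sigma$ if its output has fidelity above
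$1-\delta$ with $\ell$ Bell pairs. Every $\sigma$ with $E_D(\sigma)>R$
is suited by some candidate. Indeed, choose $R<R'<E_D(\sigma)$, then
$\delta$ with $(1-6\delta)R'>R$, and then $q$ large with
$\ell=\lfloor qR'\rfloor$. Each candidate suits an open set of states.
By the Lindel\"of property, a countable list of candidates covers all
$\sigma$ with $E_D(\sigma)>R$.

To make the operations real, each party keeps one extra qubit, initially
in a real state, and replaces each Kraus operator $K$ by
\begin{equation}
{\rm Re}K\otimes1\pm{\rm Im}K\otimes J,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
as in Ref.~\cite{rebit}. Each candidate enters the list four times,
once for each choice of the two parties' signs. Only $J$ ever acts on
the extra qubits, and they are discarded at the end. We may therefore
regard each as having a fixed, unknown eigenvalue $\pm i$. Given these
eigenvalues, each entry of the list is a fixed channel acting
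independently on blocks of $q$ copies, and one of the four entries is
the intended map.

Starting with $n-\lceil\sqrt n\rceil$ copies, the parties go through
the list. For each entry they process $2\lceil\sqrt n\rceil$ fresh
blocks. They measure all output qubits of half of these blocks in the
$Z$ basis, and those of the other half in the $X$ basis. They select
the first entry for which, in each basis, their strings disagree in at
most a fraction $\delta$ of the blocks. They abort if the copies run
out.

Fix $\sigma$ with $E_D(\sigma)>R$, and fix the two eigenvalues. Some
entry at a finite position has both disagreement probabilities below
its $\delta$. By the law of large numbers, it passes with probability
tending to one. Each of the finitely many earlier entries fails with
probability tending to one if one of its disagreement probabilities
exceeds twice its own $\delta$. So, with probability tending to one,
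the selection costs $O(\sqrt n)$ copies and yields an entry with both
probabilities at most $2\delta$. The parties apply it to the remaining
$T=(n-o(n))/q$ blocks.

They finish by hashing~\cite{bennett2,shor}. Label the Bell basis of
the $T\ell$ pairs by bit and phase error strings $x,z$. Only the
diagonal of the state in this basis affects the final fidelity. With
probability tending to one, each string is nonzero in at most
$3\delta T$ blocks, and there are at most $2^{wT}$ such strings. Both
parties apply $|y\rangle\mapsto|Hy\rangle$ for a common, uniformly
random invertible binary matrix $H$. This sends $(x,z)$ to
$(Hx,(H^{-1})^{\sf T}z)$. They compare $r=\lceil wT+\sqrt T\rceil$
pairs in the $Z$ basis and another $r$ pairs in the $X$ basis.

Two distinct strings give the same $r$ parities with probability at
most $2^{-r}$. Both strings are thus identified, except with additional
probability at most $2^{1-\sqrt T}$, and Bob corrects them with $X$ and
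$Z$. All these operations are real. By Eq.~(\ref{cand}), the remaining
$T\ell-2r$ pairs number more than $nR+1$ for large $n$. The parties
discard any surplus, and abort if there are too few. We conclude:

\smallskip\noindent
(E) \emph{There are finite real LOCC protocols, depending only on $n$,
$R$ and the dimensions, that turn $n-\lceil\sqrt n\rceil$ copies of
$\sigma$ into $\lfloor nR\rfloor+1$ Bell pairs with fidelity
$\phi_n(\sigma)\to1$ whenever $E_D(\sigma)>R$.}
\smallskip

We can now carry out the four steps for a state with $E_D(\rho)>R$. In
step (1), Alice takes one of her particles at random from each of
$\lceil\sqrt n\rceil$ copies. Their common reduced state $\bar\rho_A$
has full rank on $V_A$. She checks them in groups of $d_A$, with $t=n$.
The groups pass independently, each with probability at least
\begin{equation}
\langle\Delta|\bar\rho_A^{\otimes d_A}|\Delta\rangle
=\det\bar\rho_A>0 .
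\end{equation}
The weight of non-singlet states that pass is exponentially small in
$n$. She thus obtains $d_A+14$ singlets with vanishing error, and Bob
likewise obtains $d_B+14$. Being pure, the singlets are uncorrelated
with everything else.

Step (2) is attainable by (D), and leaves the state within each sector
intact. For step (3), imagine that Alice embeds $P_\lambda$ in
$V_A^{\otimes N}$ by adjoining a uniformly random real basis vector of
$Q_\lambda$, and that Bob does the same. Measuring the diagram and
replacing $Q_\lambda$ by a maximally mixed state is the average over
collective rotations~\cite{bartlett}. The imagined state is therefore a
Haar mixture of tensor powers of the states $\rho_{g,g'}$, obtained by
rotating $\rho$ with $g^{\otimes m_A}\otimes g'^{\otimes m_B}$. These
all have the same $E_D$ as $\rho$. By bounded convergence, running (E)
on the mixture gives fidelity
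\begin{equation}
\bar\phi_n=\int dg\,dg'\,\phi_n(\rho_{g,g'})\to1 .
\end{equation}
Dropping one output pair leaves registers of dimension $M$ and does not
lower the fidelity.

It remains to fit this imagined protocol inside $P_\lambda$ and
$P_\mu$. Refine it so that each outcome has one real Kraus operator,
replacing every discarding by a measurement whose result is ignored.
After a history $\omega$, the product of Alice's operators is a real
map defined on $P_\lambda$. Its range $\mathcal R_\omega$ therefore
admits a real isometry $I_\omega$ into $P_\lambda$, which we take to be
the identity for the empty history. Alice replaces her next Kraus
operators $K_j$ by
\begin{equation}
I_{\omega j}K_jI_\omega^\dagger ,
\end{equation}
and adds the projector $1-I_\omega I_\omega^\dagger$, whose outcome
never occurs. Since $K_j\mathcal R_\omega=\mathcal R_{\omega j}$, this
is a real instrument on $P_\lambda$. It gives the same probabilities,
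and the same states up to $I_{\omega j}$. Bob does likewise.

At the end $\mathcal R_\omega\subseteq\mathbb C^M$. If
$\dim P_\lambda\ge M$, one more orthogonal map turns $I_\omega$ into
the standard embedding in the first $M$ basis vectors. This is step
(4). If $P_\lambda$ or $P_\mu$ has dimension below $M$, the parties
abort. In those branches the output of (E) has Schmidt number below
$M$, and hence fidelity below $1/2$ with its target of Schmidt rank
$2M$. Their total probability is thus at most $2(1-\bar\phi_n)$, and
the final fidelity is at least $1-3(1-\bar\phi_n)$.

For each $n$ we have used finitely many instruments with Kraus
operators in $\mathcal A_N$. By (D), tests and the singlets of step (1)
reproduce all of them with total error below $1/n$. No rate above $E_D$
is possible, because tests are local operations. This proves our second
main result.

\smallskip\noindent
(F) \emph{For every finite-dimensional state $\rho$ of bosons or
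fermions, the optimal distillation rate with spin-independent 50/50
beam splitters, non-absorbing path detectors and classical
communication, using only the shared particles, is}
\begin{equation}
E_D^{\rm stat}(\rho)=E_D(\rho).
\end{equation}
\emph{One sequence of protocols, fixed by $R,m_A,m_B,d_A,d_B$, achieves
the rate $R$ for all such states with $E_D(\rho)>R$.}
\smallskip

We return to the states (\ref{family}). They are maximally correlated,
that is, of the form $\sum_{ij}\rho_{ij}|ii\rangle\langle jj|$ in local
orthonormal bases. For such states Rains' upper bound~\cite{rains}
meets the hashing lower bound~\cite{devetak}, and $E_D$ is the entropy
of $\rho_A$ minus that of $\rho$. For every $m\ge1$ we obtain
\begin{equation}
E_D^{\rm stat}=h(a)-h\!\left(\frac{1+\sqrt{(a-b)^2+4|c|^2}}{2}\right).
\end{equation}
This is positive whenever $c\ne0$. The threshold $|c|>2ab$ of
Ref.~\cite{huang} is thus a feature of that protocol, and particle
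statistics imposes no such limit. For $a=b=1/2$ and $|c|=0.4$, that
protocol lowers the concurrence from $0.8$ to $0.64$, whereas (F) gives
$1-h(0.9)\approx0.53$ ebits per copy. For pure states the yield rises
from $ab$ ebits per copy, in the limit $m\to\infty$, to $h(a)\ge4ab$
for every $m$.

A collective form of the output cannot be avoided at these rates. Take
a pure state (\ref{family}) with $m=1$. Tests conserve the mean
$n(a-b)$ of Alice's total $\sigma_z$. Spins that end in bare Bell pairs
are unpolarized, so at least $n|a-b|-o(n)$ of her spins must stay
outside such pairs. The rate of bare pairs is then at most
$2\min(a,b)$, which is below $h(a)$ unless $a\in\{0,1/2,1\}$. The
encoded ebits nevertheless remain accessible to the same devices. By
(D), the parties can apply any real operation or measurement to their
registers. With two more singlets they can also move any chosen qubit
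into the $2d$-particle code of Eq.~(\ref{qubit}).

In conclusion, two-particle interference and path detection, helped by
a fixed number of singlets, realize every real instrument that is blind
to collective spin rotations. They consequently distill every mixed
state at the same rate as unrestricted LOCC, without spin control or
additional particles. We have assumed ideal non-absorbing detectors, as
Refs.~\cite{paunkovic,huang} do, and have optimized only the number of
copies. The list of candidates is not explicit, and we give no useful
bound on the number of tests. Whether that number can be kept
polynomial, for states that LOCC distills efficiently, is left open.

\end{document}
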